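\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{mycorollary}{Corollary}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\one}{\mathbf 1}

\title{A Classification of the Working Models that Give Robust Estimates of Causal Treatment Effects in Cluster Randomized and Parallel Group Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which nonlinear working models give consistent G-computation estimates in a randomized trial when the model is wrong. The existing conditions are sufficient only. We give necessary and sufficient conditions for models with continuous individual-level covariates.

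A generalized linear model is robust exactly when its link is canonical, or when its slopes are arm specific and its link is a power of the exponentiated canonical parameter. Generalized estimating equations with a non-diagonal working correlation can be robust only if the variance function is constant.

We then consider mixed models with any link, any exponential family, and a continuous random intercept of any fixed shape. Exactly three are robust, all with the identity link: Gaussian outcomes with a normal intercept, and Gaussian or Poisson outcomes with a gamma intercept and suitable arm-specific parameters. None is a model for binary outcomes. The Cox model is not robust, and neither is discrete hazard regression with any link.

The models outside these lists fail under arbitrarily small misspecification.
\end{abstract}

\section{Introduction}
Baseline covariates are routinely used to gain precision in randomized trials. A common procedure is to fit a regression model, predict the outcome of every participant under each treatment, and average the predictions. This is G-computation, and it is described in current regulatory guidance \cite{fda}. Its appeal is that randomization protects the estimate against misspecification of certain working models. We call such models robust.

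The list of robust models has grown one entry at a time. It contains logistic regression \cite{freedman,moore} and, more generally, generalized linear models with canonical link \cite{rosenblum}. For cluster randomized trials it contains the linear mixed model \cite{wangmixed}. Wang, Park, Small and Li \cite{wangpark} give four conditions for generalized estimating equations (GEE), any one of which suffices: a correct mean, working independence, an identity link with constant variance, or cluster-level covariates only. Related results cover stepped wedge trials \cite{wangsw} and fixed-effects models \cite{leeli}, and the same four alternatives appear in the recent treatment of informative cluster sizes in \cite{lee}. In the other direction, failures have been reported for particular models, among them probit regression \cite{freedman}, logistic mixed models \cite{heagerty} and the weighted Cox model \cite{gabriel}.

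These results do not say where the boundary lies. Is the canonical link necessary? Are the conditions for GEE necessary? Does some choice of link and random effect distribution make a mixed model for binary outcomes robust? To our knowledge these questions have been open. We answer all three, and also the corresponding question for hazard regression.

Our starting point is an argument of Madsen, Scheike and Pipper \cite{madsen} for Gaussian working models in cross-over trials. They write the difference between the G-computation estimator and an augmented estimator as a sum of residuals. They then obtain that sum as a linear combination of the estimating equations, which is possible because the working covariance treats all periods alike. We turn this argument into an equation whose unknowns are the link, the variance function, the working correlation and the law of the random effects. Every robust model must satisfy the equation, and we find its solutions.

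Several ingredients are not new. Deriving design consistency from the estimating equations is known in survey sampling as internal bias calibration \cite{firth}. The necessity part of Theorem \ref{thm:identity} is a pointwise form of the fact that regular asymptotically linear estimators of a treatment effect are equivalent to augmented estimators \cite{tsiatis}, and its proof is a standard pathwise differentiation \cite{newey}. The closest earlier classifications concern other properties: consistency when the mean is correct \cite{gmt}, and invariance of a treatment coefficient to omitted covariates \cite{gail}. The contribution of this paper is the classification in Theorems \ref{thm:glm}--\ref{thm:surv}.

Section 2 sets up the notation and defines robustness. Section 3 reduces robustness to an identity for the estimating function. Section 4 solves this identity for each class of working models. Section 5 gives an exact numerical example and two ways to repair a model for clustered binary outcomes. Section 6 is a discussion. The proofs are collected in the appendices.

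\section{Notation and assumptions}
A unit of randomization has $m$ members, where $m=1$ in a parallel group trial. We observe $O=(X,Z,Y)$, with covariates $X=(X_1,\ldots,X_m)$, treatment $Z\in\{0,1\}$ and outcomes $Y=(Y_1,\ldots,Y_m)^T$. Let $Y^z$ be the outcome vector that would be seen under treatment $z$.

\begin{ass}[\bfseries Randomization]\label{ass:rand}
The units are independent and identically distributed, $Y=Y^Z$, and $Z$ is independent of $(X,Y^0,Y^1)$ with $\pi_z=P(Z=z)>0$.
\end{ass}

Every law $P$ of $O$ under which $Z$ is independent of $X$, with these probabilities, arises in this way. We call such a law a trial. Let $S=m^{-1}\sum_jY_j$, except in Theorem \ref{thm:surv}, where $S$ is a survival indicator. The target is
\[
\tau(P)=f\{\mu_1(P)\}-f\{\mu_0(P)\},\qquad \mu_z(P)=E_P(S\mid Z=z).
\]
Here $f$ is continuously differentiable with $f'>0$. This covers differences, log ratios and log odds ratios.

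A working model has a parameter $\theta$ in a non-empty open set $\Theta\subset\mathbb R^p$ and an estimating function $U(O,\theta)\in\mathbb R^p$. For each $\theta$ we fix a reference trial $P_\theta$ in which the model is correct. For a likelihood model this is the model itself. For GEE it may be any trial with the specified mean. The predictions are $h(x,z,\theta)=E_\theta(S\mid X=x,Z=z)$.

\begin{ass}[\bfseries Regular working model]\label{ass:reg}
The trials $P_\theta$ have the same law of $(X,Z)$ and the same support $\mathcal X\times\{0,1\}\times\mathcal Y$, with $\mathcal X$ compact. Moreover, $E_\theta|S|<\infty$ and $E_\theta\{U(O,\theta)\mid X,Z\}=0$. The functions $U$ and $h$ and their derivatives in $\theta$ are continuous. Each $\theta_0$ has a neighbourhood on which $|U|+|\partial_\theta U|$ is bounded by a $P_{\theta_0}$-integrable function, and $J=E_{\theta_0}\partial_\theta U(O,\theta_0)$ is non-singular.
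\end{ass}

Assumptions \ref{ass:rand} and \ref{ass:reg} are in force throughout. Write $\mu_z(\theta)=Eh(X,z,\theta)$ and $\tau(\theta)=f\{\mu_1(\theta)\}-f\{\mu_0(\theta)\}$. If the fitted parameter converges to a root $\theta$ of $E_PU(O,\theta)=0$, then G-computation converges to $\tau(\theta)$.

\begin{defi}[\bfseries Robustness]\label{def:robust}
The working model is robust if every $\theta_0\in\Theta$ has a neighbourhood $N$ and an $\varepsilon>0$ with the following property. If $P$ has the same law of $(X,Z)$ as $P_{\theta_0}$ and $|dP/dP_{\theta_0}-1|\le\varepsilon$, then every root $\theta\in N$ of $E_PU(O,\theta)=0$ satisfies $\tau(\theta)=\tau(P)$.
\end{defi}

This requirement is deliberately weak. Only slight misspecification is allowed, and $\Theta$ may be as small as we like. The models that we show to be robust will in fact tolerate arbitrary misspecification.

A saturated model for a discrete covariate is robust with any link. We therefore need covariates that vary continuously and have an effect in the working model.

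\begin{ass}[\bfseries Continuous covariates]\label{ass:cov}
We have $\mathcal X=\mathcal X_0^m$, where $\mathcal X_0\subset\mathbb R^d$ has an interior point. The linear predictor of member $j$ in arm $z$ is $\eta_j=\alpha_z+\gamma_z^TX_j$. The intercepts are free parameters. The slopes are either common, $\gamma_0=\gamma_1$, or separate, and they are non-zero on $\Theta$. The inverse link $g$ is real analytic on an open interval, with $g'\ne0$. The variance function $v$ is positive and real analytic on the range of $g$.
\end{ass}

For mixed models we also need to differentiate moments. The following condition is automatic for a smooth model with finitely many possible outcomes.

\begin{ass}[\bfseries Maximum likelihood]\label{ass:ml}
The function $U$ is the score. All conditional moments of $Y$ are finite, and $\partial_\theta E_\theta\{p(Y)\mid x,z\}=E_\theta\{p(Y)U\mid x,z\}$ for every polynomial $p$.
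\end{ass}

\section{Estimation}
Let $\hat\theta$ solve $\sum_iU(O_i,\theta)=0$. The G-computation estimator of the mean in arm $z$, and its augmented version, are
\[
\hat\mu_z=\frac1n\sum_{i=1}^nh(X_{(i)},z,\hat\theta),\qquad
\tilde\mu_z=\hat\mu_z+\frac1n\sum_{i=1}^nr_z(O_i,\hat\theta),
\]
where $X_{(i)}$ denotes the covariates of unit $i$ and
\[
r_z(O,\theta)=\frac{I(Z=z)}{\pi_z}\{S-h(X,z,\theta)\}.
\]
Randomization protects $\tilde\mu_z$. The argument of \cite{madsen} passes this protection on to $\hat\mu_z$ by showing that the last sum is zero. Part (a) below states that argument in general. Part (b) shows that robustness cannot arise in any other way.

\begin{theo}[\bfseries The residual identity]\label{thm:identity}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that, for every $\theta$, both $r_0$ and $r_1$ are linear combinations of the coordinates of $U$. Then $\hat\mu_z=\tilde\mu_z$ in every sample. In every trial $P$ on the given sample space for which the expectations exist, any root of $E_PU=0$ satisfies $E_Ph(X,z,\theta)=\mu_z(P)$. In particular, the model is robust for every $f$.
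\item[(b)] Suppose that the model is robust for some $f$. Then for every $\theta$ there is a vector $a$ such that, on the whole sample space,
\begin{equation}\label{identity}
a^TU(x,z,y,\theta)=k_z\{S-h(x,z,\theta)\},
\end{equation}
where $k_1=f'\{\mu_1(\theta)\}/\pi_1$ and $k_0=-f'\{\mu_0(\theta)\}/\pi_0$.
\end{enumerate}
For $f(\mu)=\mu$, the condition in (b) is also sufficient for robustness.
\end{theo}
\begin{proof}
See Appendix A.
\end{proof}

The only property of the constants that we use is that $k_0$ and $k_1$ have opposite signs. Failure of the identity also affects tests of no average effect.

\begin{mycorollary}[\bfseries False positive findings]\label{cor:null}
Suppose that $\tau(\theta_0)=0$, that no $a$ satisfies (\ref{identity}) at $\theta_0$, and that $\nabla\tau(\theta_0)^TJ^{-1}U(O,\theta_0)$ is not identically zero. Then there are trials $P$, with $dP/dP_{\theta_0}$ uniformly as close to one as desired, such that $\tau(P)=0$ but $\tau(\theta)\neq0$ at the root $\theta$ near $\theta_0$.
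\end{mycorollary}
\begin{proof}
See Appendix A.
\end{proof}

In such a trial, a Wald test based on that root rejects with probability tending to one whenever its standard error tends to zero. Sandwich standard errors are no exception.

\section{Classification of working models}
We first consider estimating equations of the form \cite{liang}
\begin{equation}\label{gee}
U=D^T\Delta V^{-1}\{Y-g(\eta)\},\qquad V=A^{1/2}RA^{1/2}.
\end{equation}
Here $D$ is the design matrix, $\Delta=\operatorname{diag}\{g'(\eta_j)\}$, $A=\operatorname{diag}[v\{g(\eta_j)\}]$, and $R$ is a fixed positive definite correlation matrix. We take $\mathcal Y=\mathcal Y_0^m$, where $\mathcal Y_0$ has at least two points. The case $m=1$ is a generalized linear model. Let $\vartheta(\mu)=\int^\mu dt/v(t)$ be the canonical parameter.

\begin{theo}[\bfseries Generalized linear models]\label{thm:glm}
Let $m=1$ and let Assumption \ref{ass:cov} hold. The model (\ref{gee}) is robust if and only if one of the following holds:
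\begin{enumerate}
\item[(i)] the link $g^{-1}(\mu)$ is an affine function of $\vartheta(\mu)$;
\item[(ii)] the slopes are separate, and $g^{-1}(\mu)$ is an affine function of $\exp\{c\,\vartheta(\mu)\}$ for some $c\neq0$.
\end{enumerate}
\end{theo}
\begin{proof}
See Appendix B.
\end{proof}

Thus the canonical link is necessary with common slopes, but not with separate slopes. For Poisson regression, (ii) gives every power link, including the identity and the square root. For binary outcomes it gives the Box--Cox transformations of the odds \cite{guerrero}. Together, (i) and (ii) say that $v\{g(\eta)\}/g'(\eta)$ is affine in $\eta$, which is easy to check for a given model.

\begin{theo}[\bfseries Generalized estimating equations]\label{thm:gee}
Let $m\ge2$ and let Assumption \ref{ass:cov} hold. If $R=I$, the model (\ref{gee}) is robust if and only if (i) or (ii) of Theorem \ref{thm:glm} holds. If $R\ne I$, it is robust if and only if, in addition, $v$ is constant and all rows of $R$ have the same sum.
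\end{theo}
\begin{proof}
See Appendix B, which also shows that estimating $R$ does not remove these restrictions.
\end{proof}

For a canonical link and an exchangeable correlation, the conditions of \cite{wangpark} are therefore sharp. Once an individual-level covariate is in the model, robustness requires either working independence or an identity link with constant variance.

We next turn to mixed models. In a \emph{latent variable model}, the $Y_j$ are independent given $(X,Z)$ and an unobserved variable $b$. The law of $b$ may depend on $Z$ and $\theta$, but not on $X$. The conditional law of $Y_j$ depends on $X$ only through $X_j$, in the same way for every $j$. For a given arm and parameter, let $K_r(x,b)$ be the $r$th conditional cumulant of $Y_j$ when $X_j=x$.

A \emph{random intercept model} is a latent variable model in which $b$ is real and has no atoms, and the conditional law of $Y_j$ belongs to a natural exponential family. Its mean is $g(\eta_j+b)$ and its variance is $\phi_z v\{g(\eta_j+b)\}$, with $\eta_j+b$ in the domain of $g$ throughout the support of $b$. The dispersion $\phi_z$ is a known constant for discrete families. Otherwise it may be known, common or separate.

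\begin{theo}[\bfseries Mixed models]\label{thm:mixed}
Let $m\ge2$, let $\mathcal X=\mathcal X_0^m$, and let Assumption \ref{ass:ml} hold. In (b) and (c), let Assumption \ref{ass:cov} hold as well.
\begin{enumerate}
\item[(a)] In a robust latent variable model, $K_r(x,b)-K_r(x',b)$ is almost surely constant for every $r\ge1$ and all $x,x'\in\mathcal X_0$.
\item[(b)] In a robust random intercept model, $g$ is affine, and the exponential family is Gaussian or Poisson up to an affine transformation. This holds whatever parametric family is used for the law of $b$.
\item[(c)] Suppose that $b=\sigma_zu$, where $u$ has a fixed law with mean zero and variance one, and the scales $\sigma_z\ne0$ are common or separate. The random intercept model is robust if and only if $g$ is affine and, up to affine transformations of $Y$ and $u$, one of the following holds:
\begin{enumerate}
\item[(i)] the family is Gaussian and $u$ is normal;
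\item[(ii)] the family is Gaussian, $u$ is gamma, and the scales are separate;
\item[(iii)] the family is Poisson, $u$ is gamma, and both the scales and the slopes are separate.
\end{enumerate}
\end{enumerate}
\end{theo}
\begin{proof}
See Appendix C.
\end{proof}

Part (a) with $r=1$ says that the latent variable must act additively on the mean. This excludes random slopes on the individual covariates, even for Gaussian outcomes. Part (b) excludes every random intercept model for binary outcomes. It also excludes the log-linear Poisson model, including the version with a conjugate gamma frailty. Case (i) of part (c) is the known robust model. We have not seen the robustness of (ii) and (iii) noted before. They are related to Ferguson's study of location and scale parameters in exponential families \cite{ferguson}.

Finally, let each unit be one subject with an event time $T$, and let $S=I(T>t_0)$. We assume complete follow-up until $t_0$. A model that fails in this case cannot be robust over a class of trials that also allows censoring.

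\begin{theo}[\bfseries Hazard regression]\label{thm:surv}
Let $\mathcal X$ have an interior point.
\begin{enumerate}
\item[(a)] Let time be discrete and $t_0\ge2$. Fit the hazards $g(\alpha_{zt}+\gamma_{zt}^Tx)$, $t=1,\ldots,t_0$, by maximum likelihood. The intercepts are free, the slopes may be shared across $z$ and $t$ in any way, and $\gamma_{zt_0}\ne0$. No real analytic $g$ with values in $(0,1)$ and $g'\neq0$ makes this model robust.
\item[(b)] Let $P_0$ be a Cox model with cumulative hazards $\Lambda_z(t)\exp(\gamma_z^Tx)$, where the $\Lambda_z$ are continuous and finite, $\Lambda_1(t_0)>0$ and $\gamma_1\ne0$. There is a bounded function $w$ such that $(1+\varepsilon w)P_0$ is a trial for all small $\varepsilon$, with the following properties. The population partial likelihood and Breslow equations retain the solution $(\gamma_z,\Lambda_z)_{z=0,1}$. The law of $X$ and the value of $\mu_0$ are unchanged, while $\mu_1$ changes by a non-zero multiple of $\varepsilon$.
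\end{enumerate}
\end{theo}
\begin{proof}
See Appendix D.
\end{proof}

Table \ref{tab:list} applies the four theorems to some familiar models.

\begin{table}[htb]
\centering
\begin{tabular}{@{}llc@{}}\toprule
Class & Working model & Robust\\ \midrule
Generalized linear & Canonical link & Yes\\
 & Poisson with a power link, separate slopes & Yes\\
 & Binomial with Box--Cox odds, separate slopes & Yes\\
 & Binomial with probit, complementary log-log, log or identity link & No\\
 & Gamma, or negative binomial of known shape, with log link & No\\
GEE, exchangeable $R\ne I$ & Identity link, constant variance & Yes\\
 & Binomial or Poisson variance, any link & No\\
Mixed & The three models of Theorem \ref{thm:mixed}(c) & Yes\\
 & Binary outcomes, any link, any continuous intercept & No\\
 & Poisson with log link, any continuous intercept & No\\
 & Gaussian with a random slope & No\\
Hazard & Pooled logistic, grouped Cox, Cox & No\\ \bottomrule
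\end{tabular}
\caption{Robustness of G-computation with continuous individual-level covariates.}
\label{tab:list}
\end{table}

\section{Worked example}
The mechanism behind Theorem \ref{thm:gee} can be seen with a binary covariate, where the calculation can be done by hand. Take clusters of size two, with $X_1$ and $X_2$ independent and uniform on $\{0,1\}$. Fit a logistic GEE with separate slopes and working correlation $1/2$. Table \ref{tab:example} gives the true risks in the treated arm.

\begin{table}[htb]
\centering
\begin{tabular}{@{}ccccc@{}}\toprule
Own covariate $x$ & Other member's covariate $x'$ & True risk & Fitted risk & Residual $e_{xx'}$\\ \midrule
0 & 0 & 0.10 & 0.50 & $-0.40$\\
0 & 1 & 0.65 & 0.50 & $\phantom{-}0.15$\\
1 & 0 & 0.04 & 0.10 & $-0.06$\\
1 & 1 & 0.31 & 0.10 & $\phantom{-}0.21$\\ \bottomrule
\end{tabular}
\caption{True and fitted risks in the treated arm.}
\label{tab:example}
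\end{table}

The working standard deviations at the fitted risks are $0.5$ and $0.3$. The population equations for this arm reduce to
\[
\tfrac12e_{00}+e_{01}-\tfrac56e_{10}=0,\qquad \tfrac12e_{11}+e_{10}-\tfrac3{10}e_{01}=0,
\]
and both are satisfied. The average fitted risk is $0.300$, while the true risk is $0.275$. In the control arm, let the risks be $0.475$ for $x=0$ and $0.075$ for $x=1$, so that the model is correct there. The true risk difference is zero, but G-computation gives $0.025$. Had the two standard deviations been equal, adding the equations would have forced the residuals to sum to zero.

The residual identity also shows how to repair the analysis without giving up dependence. For a canonical link, scaled so that $g'=v\circ g$, replace the working covariance in (\ref{gee}) by
\[
V=\frac{\Delta+\rho\,\Delta\one\one^T\Delta}{1+\rho\operatorname{tr}\Delta},\qquad\rho\ge0.
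\]
The numerator is the usual linearized covariance of a random intercept model. The denominator ensures that $V\one=\Delta\one$. The coordinate of $U$ belonging to $\alpha_z$ is then $m\pi_zr_z$, so Theorem \ref{thm:identity}(a) applies.

A likelihood alternative for binary outcomes is the quadratic exponential model \cite{zhao},
\[
p(y\mid x,z)\propto\exp\Big\{\sum_jy_j\eta_j+\frac\rho2\Big(\sum_jy_j\Big)^2\Big\}.
\]
Its score for $\alpha_z$ is again $m\pi_zr_z$. For $\rho>0$, it is a logistic mixed model whose intercept has density proportional to $e^{-b^2/(2\rho)}\prod_j(1+e^{\eta_j+b})$. It escapes Theorem \ref{thm:mixed} because this density depends on the covariates.

\section{Discussion}
We have classified the robust members of four classes of working models. The known sufficient conditions turn out to be nearly complete. The exceptions are one family of non-canonical links and two mixed models with gamma intercepts. In each class the answer is the same for differences, ratios and odds ratios.

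In practice, a logistic mixed model or a logistic GEE with exchangeable correlation should not be combined with plain G-computation if validity is to rest on randomization alone. One can use a repair from Section 5, or keep the model and report $\tilde\mu_z$, as in the standardization method of \cite{listand}. Our results show that for these models the correction term cannot in general be dropped.

The results have limits. They show that a bias exists and give its local size, but they do not say that it is large in a particular trial. We have kept the cluster size fixed. The negative results therefore extend to any class of trials that includes those of constant size, whereas the positive results need a choice of cluster weights when sizes vary. We have not classified models that use only cluster-level covariates, or mixed models with discrete intercepts beyond Theorem \ref{thm:mixed}(a). Nor have we compared the efficiency of the robust models.

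\section{Appendix A: Proof of Theorem 1 and Corollary 1}
If $r_z$ is a linear combination of the coordinates of $U$, then $\sum_ir_z(O_i,\hat\theta)=0$. Likewise $E_Pr_z=0$ at every root of $E_PU=0$. Independence of $X$ and $Z$ gives
\[
E_Pr_z=\mu_z(P)-E_Ph(X,z,\theta),
\]
which proves (a). If $f(\mu)=\mu$, the right side of (\ref{identity}) is $r_1-r_0$. The same argument then proves the last statement of the theorem.

For (b), fix $\theta_0$ and let $E$ denote expectation under $P_{\theta_0}$. Let $\mathcal W$ be the space of bounded functions $w(O)$ with $E(w\mid X,Z)=0$. For $w\in\mathcal W$ and small $\varepsilon$, the law $P^\varepsilon=(1+\varepsilon w)P_{\theta_0}$ is a trial with the same law of $(X,Z)$. Its true means are
\begin{equation}\label{truemeans}
\mu_z(P^\varepsilon)=\mu_z(\theta_0)+\varepsilon E\{w\,r_z(O,\theta_0)\}.
\end{equation}
Its population equation is $EU(O,\theta)+\varepsilon E\{wU(O,\theta)\}=0$. By Assumption \ref{ass:reg} and the implicit function theorem, this equation has a locally unique root $\theta(\varepsilon)$, with
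\begin{equation}\label{root}
\theta(0)=\theta_0,\qquad\theta'(0)=-J^{-1}E\{wU(O,\theta_0)\}.
\end{equation}
Put $a^T=-\nabla\tau(\theta_0)^TJ^{-1}$ and $r=k_Z\{S-h(X,Z,\theta_0)\}$. Equations (\ref{truemeans}) and (\ref{root}) give
\begin{equation}\label{bias}
\tau\{\theta(\varepsilon)\}-\tau(P^\varepsilon)=\varepsilon E\{w(a^TU-r)\}+o(\varepsilon).
\end{equation}

Any integrable $F$ with $E(F\mid X,Z)=0$ satisfies
\begin{equation}\label{sign}
E(wF)=E|F|\quad\text{for}\quad w=\operatorname{sgn}F-E(\operatorname{sgn}F\mid X,Z)\in\mathcal W.
\end{equation}
Take $F=a^TU-r$. The bias in (\ref{bias}) is then $\varepsilon E|a^TU-r|+o(\varepsilon)$. Robustness forces $a^TU=r$ almost surely, and continuity extends the equality to the support. This proves (b).

Under the conditions of Corollary \ref{cor:null}, the functions $r$ and $a^TU$ are linearly independent. By (\ref{sign}), no non-trivial linear combination of them is orthogonal to $\mathcal W$. Hence $w\mapsto(E(wr),E(w\,a^TU))$ maps $\mathcal W$ onto $\mathbb R^2$. Choose $w$ with image $(0,1)$. Since $\mu_0(\theta_0)=\mu_1(\theta_0)$, the function $r$ is a positive multiple of $r_1-r_0$. Therefore (\ref{truemeans}) gives $\tau(P^\varepsilon)=0$ exactly, while (\ref{root}) gives $\tau\{\theta(\varepsilon)\}=\varepsilon+o(\varepsilon)$. \qed

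\section{Appendix B: Proof of Theorems 2 and 3}
We treat all $m\ge1$ together. Define
\[
q(\eta)=\frac{v\{g(\eta)\}}{g'(\eta)},\qquad s(\eta)=\sqrt{v\{g(\eta)\}}.
\]
Since $d\vartheta/d\eta=1/q(\eta)$, the link satisfies (i) exactly when $q$ is constant. It has the form in (ii) exactly when $q(\eta)=c_0+c\eta$ for some constant $c_0$.

Suppose first that the model is robust. Both sides of (\ref{identity}) are linear in $y-g(\eta)$, and $\mathcal Y_0^m$ affinely spans $\mathbb R^m$. Comparing coefficients gives
\[
\Delta Da=\frac{k_z}mV\one.
\]
The $j$th entry of $Da$ is $a_z+\beta_z^Tx_j$, where $a_z$ and $\beta_z$ are the intercept and slope components of $a$. With common slopes, $\beta_0=\beta_1$. Thus, for every $j$,
\begin{equation}\label{rows}
g'(\eta_j)(a_z+\beta_z^Tx_j)=\frac{k_z}m\,s(\eta_j)\sum_{l=1}^mR_{jl}\,s(\eta_l).
\end{equation}

Assume that $R_{jl}\ne0$ for some $l\ne j$. Vary $x_l$ while keeping the other covariates fixed. Only the term $R_{jl}s(\eta_l)$ in (\ref{rows}) can change, and $\eta_l$ ranges over a set containing an interval. So $s$ is constant on an interval, and $v$ is constant by analyticity. Next set $x_1=\cdots=x_m$. Equation (\ref{rows}) then shows that all rows of $R$ have the same sum $\bar r$. We have $\bar r=\one^TR\one/m>0$. If instead $R=I$, put $\bar r=1$.

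In both cases (\ref{rows}) becomes
\[
a_z+\beta_z^Tx=\frac{k_z\bar r}m\,q(\alpha_z+\gamma_z^Tx),\qquad x\in\mathcal X_0.
\]
Hence $q$ is affine on an interval, and by analyticity $q(\eta)=c_0+c\eta$ everywhere. Comparing slopes gives $\beta_z=k_z\bar rc\gamma_z/m$. With common slopes this is possible only for $c=0$, because $k_0\ne k_1$ and $\gamma_z\neq0$. This proves necessity.

Conversely, under the stated conditions the $j$th entry of $V\one$ is $\bar r\,v\{g(\eta_j)\}$. Fix an arm $z$. Choose $a$ so that $(Da)_j=\bar r\,q(\eta_j)/(m\pi_z)$ in arm $z$ and $Da=0$ in the other arm. Under (i) this uses only the intercept of arm $z$. Under (ii) it uses the intercept and slope of that arm. Then $\Delta Da=I(Z=z)V\one/(m\pi_z)$, so $a^TU=r_z$. Theorem \ref{thm:identity}(a) completes the proof. \qed

Suppose now that $R=R(\rho)$ is smooth in a parameter $\rho$ estimated from further equations. Assume that the stacked system satisfies the smoothness and non-singularity conditions of Assumption \ref{ass:reg} at its root $(\theta_0,\rho_0)$ under the reference trial. Since $U$ is linear in the residuals, $E\,\partial_\rho U=0$. Formula (\ref{root}) is therefore unchanged, and so is (\ref{bias}). The necessary conditions above then apply to $R(\rho_0)$.

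\section{Appendix C: Proof of Theorem 4}
Suppose that the model is robust. Fix $\theta$ and an arm $z$, and put $\nu=k_z/m$. All moments below are conditional on $X=x$ and $Z=z$. A dot denotes differentiation in $\theta$ along the vector $a$ of (\ref{identity}).

Multiply (\ref{identity}) by a polynomial $p(Y)$ and take expectations. By Assumption \ref{ass:ml}, the derivative of $Ep(Y)$ along $a$ is $\nu\Cov\{p(Y),\sum_lY_l\}$. Let $L(t)=\log E\exp(t^TY)$, regarded as a formal power series. Collecting the identities for all monomials gives
\begin{equation}\label{cgf}
\dot L(t)=\nu\sum_{l=1}^m\{\partial_lL(t)-\partial_lL(0)\}.
\end{equation}
In terms of joint cumulants, this says that
\begin{equation}\label{cumulants}
a^T\partial_\theta\cum(Y_{j_1},\ldots,Y_{j_r})=\nu\sum_{l=1}^m\cum(Y_{j_1},\ldots,Y_{j_r},Y_l).
\end{equation}

\subsection{Proof of (a)}We use the law of total cumulance \cite{brillinger}. It expresses a joint cumulant as a sum over partitions of its arguments. Each term is the joint cumulant, over the law of $b$, of the conditional cumulants of the blocks. By conditional independence, a partition contributes only if each block consists of copies of a single $Y_j$. A block of $i$ copies of $Y_j$ has conditional cumulant $K_i(x_j,b)$. Recall also that adding constants to the arguments does not change a joint cumulant of order two or more.

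We argue by induction on $r$, simultaneously for all $\theta\in\Theta$. Assume the claim for all orders below $r$. Apply (\ref{cumulants}) to the cumulant of $r$ copies of $Y_1$ and $r-1$ copies of $Y_2$.

This cumulant does not depend on $x_2$. For $r=1$, the variable $Y_2$ is absent. For $r\ge2$, every contributing partition has at least two blocks, and the blocks containing $Y_2$ have size below $r$. By the induction hypothesis, changing $x_2$ only adds constants to their conditional cumulants. This holds at every $\theta$, so the left side of (\ref{cumulants}) does not depend on $x_2$. The same reasoning applies to the terms with $l\ne2$ on the right.

It follows that the term with $l=2$ does not depend on $x_2$ either. This term is the cumulant of $r$ copies of $Y_1$ and $r$ copies of $Y_2$. In its expansion, the partition into two blocks contributes
\[
\Cov\{K_r(x_1,b),K_r(x_2,b)\}.
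\]
Every other partition splits the copies of $Y_1$ or those of $Y_2$. Its contribution is therefore free of $x_1$ or free of $x_2$. Evaluate the expansion at $(x_1,x_2)=(x,x),(x,x'),(x',x),(x',x')$, and add the results with signs $+,-,-,+$. The total is zero, and only the displayed covariance survives. We obtain
\[
\Var\{K_r(x,b)-K_r(x',b)\}=0,
\]
which completes the induction.

\subsection{Proof of (b)}
Take $r=1$ in (a). For all $\eta$ and $\eta'$ in some open interval, $g(\eta+b)-g(\eta'+b)$ is constant on the support of $b$. Differentiating in $\eta$ shows that $g'(\eta+b)$ is constant on that support. The support has a limit point because $b$ has no atoms. By analyticity, $g'$ is constant. After reparametrizing, we may take $g$ to be the identity.

Now take $r=2$, so that $K_2(x,b)=\phi_zv(\eta+b)$. The same argument shows that $v$ is affine. A natural exponential family with constant variance function is Gaussian. One with a non-constant affine variance function is an affine image of the Poisson family \cite{morris}.

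\subsection{Necessity in (c)}
By (b), and after an affine transformation, the link is the identity and the family is Gaussian or Poisson. The values of $\nu$ in the two arms still have opposite signs. All moments of $u$ are finite, by Assumption \ref{ass:ml} and Jensen's inequality. Let
\[
C(s)=\sum_{r\ge2}\kappa_r\frac{s^r}{r!},\qquad\kappa_2=1,
\]
be the cumulant series of $u$. We suppress the index $z$.

In the Gaussian case,
\begin{equation}\label{gauss}
L(t)=\sum_j\eta_jt_j+\frac\phi2\sum_jt_j^2+C\Big(\sigma\sum_jt_j\Big).
\end{equation}
For $r\ge2$, comparing coefficients of $t_1^{r-1}t_2$ in (\ref{cgf}) gives
$r\sigma^{r-1}\dot\sigma\kappa_r=\nu m\sigma^{r+1}\kappa_{r+1}$. Thus
\begin{equation}\label{recursion}
\kappa_{r+1}=rB\kappa_r,\qquad r\ge2,
\end{equation}
where $B$ is defined by $\dot\sigma=\nu mB\sigma^2$.

In the Poisson case, put $\omega_j=e^{t_j}-1$ and $\Omega=\sum_j\omega_j$. Then
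\begin{equation}\label{poisson}
L=\sum_j\eta_j\omega_j+C(\sigma\Omega),
\end{equation}
and (\ref{cgf}) becomes
\[
\sum_j\dot\eta_j\omega_j+\dot\sigma\,\Omega\,C'(\sigma\Omega)
=\nu\sum_j\eta_j\omega_j+\nu\sigma(m+\Omega)\,C'(\sigma\Omega).
\]
The linear terms give $\dot\eta_j=\nu(\eta_j+m\sigma^2)$, and hence $\dot\gamma=\nu\gamma$. The terms of degree $r\ge2$ give (\ref{recursion}) again, now with $B$ defined by $\dot\sigma=\nu\sigma(1+mB\sigma)$.

In both cases $\kappa_r=(r-1)!\,B^{r-2}$. Note that $B=\kappa_3/2$ is the same in the two arms. If $B=0$, these are the standard normal cumulants. Otherwise they are the cumulants of $B(G-B^{-2})$, where $G$ is gamma with shape $B^{-2}$ and scale one. These laws are determined by their moments, so the law of $u$ is identified.

It remains to decide which parameters can be common. A common parameter has the same value and the same derivative in both arms, whereas $\nu$ changes sign. In the Gaussian case, $\dot\sigma=\nu mB\sigma^2$ therefore excludes a common scale unless $B=0$.

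In the Poisson case, positivity of the conditional mean requires $\sigma u$ to be bounded below. Hence $B\sigma>0$, and $u$ cannot be normal. The equations $\dot\gamma=\nu\gamma$ and $\dot\sigma=\nu\sigma(1+mB\sigma)$ then exclude both a common slope and a common scale.

\subsection{Sufficiency in (c)}
For the laws just found, the cumulant generating function is finite near zero. It equals $-B^{-2}\{\log(1-Bs)+Bs\}$ when $B\neq0$, and $s^2/2$ when $B=0$. In both cases,
\begin{equation}\label{addition}
C(s+s')-C(s')=C\Big(\frac s{1-Bs'}\Big)+\frac{ss'}{1-Bs'}.
\end{equation}
Tilt the conditional law of $Y$ in arm $z$ by $\exp(\delta\sum_jy_j)$, for small $|\delta|$, and leave the other arm unchanged. The new cumulant generating function is $L(t+\delta\one)-L(\delta\one)$.

By (\ref{addition}), in the Gaussian case this has the form (\ref{gauss}), with $\gamma$ and $\phi$ unchanged and
\[
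\sigma(\delta)=\frac{\sigma}{1-mB\sigma\delta},\qquad
\alpha(\delta)=\alpha+\phi\delta+m\sigma\,\sigma(\delta)\,\delta.
\]
In the Poisson case it has the form (\ref{poisson}), with $\gamma(\delta)=e^\delta\gamma$ and
\[
\sigma(\delta)=\frac{\sigma e^\delta}{1-mB\sigma(e^\delta-1)},\qquad
\alpha(\delta)=e^\delta\alpha+m\sigma\,\sigma(\delta)(e^\delta-1).
\]
These parameters do not depend on $x$. In each of (i)--(iii), only parameters specific to arm $z$ have changed. The tilted law is therefore the model at a parameter $\theta(\delta)$ that is smooth in $\delta$. Differentiating its log density at $\delta=0$ gives
\[
\theta'(0)^TU=I(Z=z)\sum_j\{Y_j-E_\theta(Y_j\mid X,Z)\}=m\pi_zr_z.
\]
Theorem \ref{thm:identity}(a) now applies. \qed

\section{Appendix D: Proof of Theorem 5}
\subsection{Discrete time}
Fix an arm. Write $\eta_t=\alpha_{zt}+\gamma_{zt}^Tx$, $\lambda_t=g(\eta_t)$ and $q=g(1-g)/g'$. Given $(X,Z)$, the variables
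\[
\xi_t=I(T\ge t)\{I(T=t)-\lambda_t\},\qquad t=1,\ldots,t_0,
\]
are uncorrelated and have positive variance. The score in direction $a$ is $\sum_t\dot\eta_t\xi_t/q(\eta_t)$, where each $\dot\eta_t$ is affine in $x$. Telescoping $I(T>t)\prod_{s=t+1}^{t_0}(1-\lambda_s)$ over $t$ gives
\[
S-h=-\sum_{t=1}^{t_0}\xi_t\prod_{s=t+1}^{t_0}(1-\lambda_s).
\]
If the model is robust, (\ref{identity}) therefore implies that
\begin{equation}\label{hazard}
x\mapsto q(\eta_t)\prod_{s=t+1}^{t_0}(1-\lambda_s)
\end{equation}
is affine for every $t$ and every $\theta\in\Theta$.

Taking $t=t_0$ shows that $q(\eta)=c_0+c\eta$. Taking $t=t_0-1$ then shows that $(c_0+c\eta_{t_0-1})(1-\lambda_{t_0})$ is affine in $x$. If $c=0$, then $c_0\ne0$, so $1-\lambda_{t_0}$ is affine in $x$. If $c\ne0$, we reach the same conclusion by subtracting the expressions for two nearby values of $\alpha_{z,t_0-1}$. Hence $g$ is affine on an interval. On that interval $q=g(1-g)/g'$ is a polynomial of degree exactly two, a contradiction. \qed

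\subsection{The Cox model}
Define the counting process martingale
\[
M(t)=I(T\le t)-\int_0^tI(T\ge s)\exp(\gamma_Z^TX)\,d\Lambda_Z(s).
\]
All remaining integrals are over $[0,t_0]$. With separate slopes and baseline hazards, the population partial likelihood and Breslow equations are equivalent to
\begin{equation}\label{cox}
E_P\Big[I(Z=z)\int\{c(t)+\beta^TX\}\,dM(t)\Big]=0
\end{equation}
for both arms, all bounded functions $c$ and all vectors $\beta$. The equations for common slopes or proportional baseline hazards are linear combinations of these. In arm 1,
\[
S-h=-\int H(t,X)\,dM(t),\qquad
H(t,x)=\exp\big[-e^{\gamma_1^Tx}\{\Lambda_1(t_0)-\Lambda_1(t)\}\big].
\]

Consider the inner product
\[
\langle F,G\rangle=E_0\Big\{\int F(t,X)G(t,X)I(T\ge t)e^{\gamma_1^TX}\,d\Lambda_1(t)\,\Big|\,Z=1\Big\}.
\]
The square integrable functions $c(t)+\beta^Tx$ form a closed subspace, since they are the sum of a closed subspace and a finite-dimensional one. Let $\tilde H$ be the residual of $H$ after projection onto this subspace. For the minimizing $\beta$, the function $c(t)$ is a weighted average of $H(t,x)-\beta^Tx$ over $x$. Hence $\tilde H$ is bounded. Moreover, $\langle\tilde H,\tilde H\rangle>0$, because $H(t,\cdot)$ is not affine on $\mathcal X$ when $\Lambda_1(t)<\Lambda_1(t_0)$.

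Put $w=I(Z=1)\int\tilde H(t,X)\,dM(t)$. This function is bounded and has conditional mean zero given $(X,Z)$. Thus $P^\varepsilon=(1+\varepsilon w)P_0$ is a trial for small $\varepsilon$, with the same law of $(X,Z)$ and the same control arm. By the martingale isometry and the orthogonality of $\tilde H$, equation (\ref{cox}) holds under $P^\varepsilon$ with the original parameters. The same isometry gives
\[
\mu_1(P^\varepsilon)-\mu_1(P_0)=-\varepsilon\langle\tilde H,H\rangle=-\varepsilon\langle\tilde H,\tilde H\rangle,
\]
which is non-zero for $\varepsilon\neq0$. \qed

\end{document}
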